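\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\rC}{\mathcal{C}}
\newcommand{\rF}{\mathcal{F}}
\newcommand{\rO}{\mathcal{O}}
\newcommand{\rP}{\mathcal{P}}
\newcommand{\rW}{\mathcal{W}}
\newcommand{\rX}{\mathcal{X}}
\newcommand{\rY}{\mathcal{Y}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\GD}{GD}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\im}{Im}
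\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The Franchetta property for the Beauville--Donagi family]{A short proof of the Franchetta property for the Beauville--Donagi family and its square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fu, Laterveer and Vial proved that a cycle on the universal Fano variety of lines of smooth cubic fourfolds, or on its relative square, restricts to zero on every fiber on which it is numerically trivial. We give a short proof of this theorem. The two relations needed for the diagonal of the Fano variety come from a single computation: we restrict the diagonal of the projectivized tangent bundle of the cubic to the universal line. The argument uses neither Voisin's quadratic relation for the incidence correspondence, nor the Galkin--Shinder relation, nor a count of Hodge classes.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
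\tableofcontents

\section{Introduction}

Franchetta's conjecture, now a theorem, says that line bundles on the universal curve of genus at least $2$ are fiberwise powers of the canonical bundle. O'Grady \cite{OG} asked for an analogue for $0$-cycles on polarized K3 surfaces, and Pavic, Shen and Yin \cite{PSY} obtained it in several small genera. In higher dimension the expected statement is the following.

\begin{conj}[Generalized Franchetta conjecture \cite{FLV}, \cite{BL}]\label{conj}
Consider the universal family over the moduli stack of a locally complete family of polarized hyper-K\"ahler varieties. A cycle with rational coefficients on its total space which is homologically trivial on the fibers is rationally trivial on the fibers.
\end{conj}

A family with this behavior is said to have the \emph{Franchetta property}.

\subsection{The Beauville--Donagi family and its square}
Let $X\subset\PP^5$ be a smooth cubic fourfold and $F$ its Fano variety of lines. Let $g$ and $c$ be the first and second Chern classes of the dual of the tautological rank $2$ bundle on $F$. On $F\times F$ we have their pull-backs $g_i,c_i$ from the two factors, the diagonal $\Delta$, and the incidence correspondence $I$, whose definition is recalled in \eqref{eq:I}. The \emph{tautological rings} are the $\Q$-subalgebras
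\[
R^*(F):=\langle g,c\rangle\subset\CH^*(F),\qquad
R^*(F\times F):=\langle g_1,g_2,c_1,c_2,I,\Delta\rangle\subset \CH^*(F\times F).
\]
Write $\rF_\rC\to\rC$ for the family of Fano varieties of lines over the moduli stack of smooth cubic fourfolds. Our purpose is to reprove the following two results of Fu, Laterveer and Vial. In both, $F$ is an arbitrary fiber and there is no restriction on the codimension.

\begin{thm}[{\cite[Theorem 1.9]{FLV}}]\label{thm:F}
The image of $\CH^*(\rF_\rC)\to\CH^*(F)$ is $R^*(F)$, and it contains no non-zero numerically trivial class.
\end{thm}

\begin{thm}[{\cite[Theorem 1.10]{FLV}}]\label{thm:FF}
The image of $\CH^*(\rF_\rC\times_\rC\rF_\rC)\to\CH^*(F\times F)$ is $R^*(F\times F)$, and it contains no non-zero numerically trivial class.
\end{thm}

Theorem \ref{thm:FF} is the deeper statement. The results of \cite{FLV} on the Lehn--Lehn--Sorger--van Straten eightfolds and on the Fourier decomposition of $\CH^*(F)$ are deduced there from it. That paper also contains independent results on powers of K3 surfaces, which we do not discuss.

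\subsection{Earlier proofs}
In \cite{FLV}, Theorem \ref{thm:F} is reduced to Voisin's proof \cite{Vo} of the Beauville--Voisin conjecture for $F$. For Theorem \ref{thm:FF}, the size of $R^*(F\times F)$ is bounded by means of Voisin's quadratic relation for $I^2$, the formulas of Shen and Vial \cite{SV} for $\Delta\cdot I$ and $c_i\cdot I$, and one further relation, which occupies an appendix written with Shen. The bound is then compared with the number of Hodge classes on $F\times F$ for very general $X$. Numerical equivalence is reached through the standard conjectures for $F$. Both theorems were extended to cubics of all dimensions in \cite{FLV-MCK}.

Later work offers a second route. By \cite{La}, which builds on Galkin--Shinder \cite{GS}, the motive of $F$ is up to twist a summand of that of the Hilbert square of $X$. One can then appeal to the Franchetta property for $X^4$ \cite[Theorem 2]{FLV2}. This in turn requires a decomposition of the small diagonal of $X^3$. That decomposition comes either from Theorem \ref{thm:FF} itself \cite{FLV-MCK}, or from the work of Diaz \cite{Di}, who passes from $F\times X$ to $X^3$ through the Galkin--Shinder relation.

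\subsection{The present argument}
A line contained in $X$ is tangent to $X$ at each of its points. The universal line $P$ therefore lies in $\PP(T_X)$, where it is cut out by a section of a rank $2$ bundle. We restrict the diagonal of $\PP(T_X)$ to $P\times P$ and push it forward to $F\times F$. Modulo polynomials in $g_1,g_2,c_1,c_2$, this gives at once
\[
6\Delta_*(g)+g_1g_2(g_1+g_2)I\equiv0\qquad\text{and}\qquad\Delta_*(c)\equiv 0
\]
(Proposition \ref{prop:key}). The first congruence is the relation of the appendix \cite[Theorem A.1]{FLV}. This derivation is the main point of the note.

Two further observations remove the other ingredients. First, the localization sequence produces generators which are \emph{linear} in $I$ and $\Delta$, so the products $I^2$ and $\Delta\cdot I$ never have to be computed. Second, the generators that survive are told apart, even numerically, by their action on classes built from the symplectic form. The proof treats every smooth cubic directly, without specialization.

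Several steps are borrowed, although we prove them all. Fibering the universal family over the ambient variety is the method of \cite{Vo2} and \cite{PSY}, and the stratification in Proposition \ref{prop:span} is that of \cite[\S6]{FLV}. Lemma \ref{lem:I} goes back to \cite{Vo} and \cite{SV}. Its proof, and the practice of working modulo decomposable classes, parallel Diaz's treatment of $F\times X$ in \cite[\S2.3]{Di}. The relations in Lemma \ref{lem:RF} are due to Voisin \cite{Vo}. We obtain the first one from the self-duality of $T_F$, a device also used by Akazawa \cite[Lemma 3.1]{Ak} for Debarre--Voisin fourfolds.

\medskip
\noindent\textbf{Conventions.} The ground field is $\C$, Chow groups are tensored with $\Q$, and projective bundles parameterize lines. Obvious pull-backs are omitted. On a product, a subscript $i$ denotes pull-back from the $i$-th factor; Chern classes of a bundle $E$ are always written $c_k(E)$. Besides standard intersection theory \cite{Fu}, the Lefschetz trace formula, the Hodge decomposition and the hard Lefschetz theorem, we use only the following facts about a smooth cubic fourfold $X$.
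\begin{itemize}
\item The Fano scheme $F$ is smooth and connected of dimension $4$ \cite{AK}.
\item It carries a holomorphic symplectic form $\sigma$ and is deformation equivalent to the Hilbert square of a K3 surface \cite{BD}. In particular its odd Betti numbers vanish.
\end{itemize}

\section{General remarks}

\subsection{The parameter space}\label{ss:param}
Let $V=\C^6$ and $G=\Gr(2,V)$, with tautological subbundle $S$. Put $g=c_1(S^\vee)$ and $c=c_2(S^\vee)$; these classes generate $\CH^*(G)$. Let $B\subset\Sym^3V^\vee\simeq\C^{56}$ be the open set of equations of smooth cubics. Let $\rX\subset B\times\PP^5$ be the universal cubic and
\[
\rF=\{(f,l)\in B\times G \mid f|_l=0\}
\]
its relative Fano variety of lines. Both are smooth and projective over $B$. We fix a point of $B$, with fibers $X$ and $F$, and consider the graded rings of \emph{generically defined} classes
\begin{align*}
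\GD^*(F)&:=\im\big(\CH^*(\rF)\to\CH^*(F)\big),\\
\GD^*(F\times F)&:=\im\big(\CH^*(\rF\times_B\rF)\to\CH^*(F\times F)\big).
\end{align*}

The family $\rF$ is the pull-back of $\rF_\rC$ along the surjection $B\to\rC$, so these rings contain the images in Theorems \ref{thm:F} and \ref{thm:FF}. Those images contain the tautological rings. Indeed, $6g=c_1(T_G)$ is $\PGL(V)$-equivariant, the classes $\ch_2(T_F)$, $I$ and $\Delta$ make sense in any family of smooth cubics, and $\ch_2(T_F)=8c-5g^2$ by \eqref{eq:TF} below. (This formula also shows that $R^*(F)$ is the ring generated by $g$ and the Chern classes of $F$, as in \cite{FLV}.) It is therefore enough to show, for $F$ and for $F\times F$, that $\GD^*\subset R^*$ and that $\GD^*$ contains no non-zero numerically trivial class.

\subsection{Two standard lemmas}

\begin{lemma}\label{lem:diag}
Let $j\colon Y\hookrightarrow Z$ be a closed embedding of smooth varieties, with normal bundle $N$ of rank $e$. Then $(j\times j)^*[\Delta_Z]=\Delta_{Y*}\,c_e(N)$.
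\end{lemma}

\begin{proof}
The scheme $(Y\times Y)\cap\Delta_Z$ is $\Delta_Y$, and the excess bundle is $(N\oplus N)/N\simeq N$. Apply \cite[Theorem 6.3]{Fu}.
\end{proof}

A correspondence $w$ on $F\times F$ acts on $H^*(F,\C)$ by $w_*\alpha=\pr_{2*}(w\cdot\pr_1^*\alpha)$. Recall that numerical triviality is preserved under intersection and under composition with arbitrary correspondences.

\begin{lemma}\label{lem:nilp}
If $w\in\CH^4(F\times F)$ is numerically trivial, then $w_*$ has no non-zero eigenvalue.
\end{lemma}

\begin{proof}
As $F$ has no odd cohomology, the Lefschetz trace formula gives $\tr(w_*^k)=\deg(w^{\circ k}\cdot\Delta)=0$ for all $k\geq1$. Hence $w_*$ is nilpotent.
\end{proof}

\section{The Fano variety of lines}

This section fixes the notation for the universal line and proves Theorem \ref{thm:F}. Let
\[
\Phi=\PP(S)=\{(x,l)\in\PP^5\times G\mid x\in l\},
\]
and let $h$ be the hyperplane class of $\PP^5$. On $\Phi$ there is an exact sequence
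\[
0\to K\to S^\vee\to\rO_{\PP^5}(1)\to0,
\]
where $K$ is the bundle of linear forms on $l$ vanishing at $x$. Thus $S^\vee$ has Chern roots $h$ and $c_1(K)=g-h$, and
\begin{equation}\label{eq:c}
c=h(g-h)\quad\text{in }\CH^2(\Phi).
\end{equation}
The map $(x,l)\mapsto T_xl$ identifies $\Phi$ with $\PP(T_{\PP^5})$. The tautological line subbundle of this $\PP^4$-bundle is $\rO_{\PP^5}(1)\otimes K^\vee$, so its relative hyperplane class is
\begin{equation}\label{eq:zeta}
\zeta=g-2h.
\end{equation}

Let $P=\PP(S|_F)\subset\Phi$ be the universal line, with projections $p\colon P\to F$ and $q\colon P\to X$. We have $p_*1=0$ and $p_*h=1$. By \eqref{eq:c}, $p_*h^{k+2}=g\,p_*h^{k+1}-c\,p_*h^k$ for $k\geq 0$. Hence
\begin{equation}\label{eq:push}
p_*h^k\in R^*(F)\ \text{ for all }k,\qquad p_*h^5=g^4-3g^2c+c^2 .
\end{equation}

\begin{lemma}\label{lem:RF}
In $\CH^*(F)$ we have $12gc=5g^3$ and $4c^2=g^4$. The classes $1,g,g^2,c,g^3,g^4$ form a basis of $R^*(F)$, and the intersection pairing on $R^*(F)$ is non-degenerate.
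\end{lemma}

\begin{proof}
Since $F\subset G$ is the zero scheme of a regular section of $\Sym^3S^\vee$, we have in the Grothendieck group of $F$
\begin{equation}\label{eq:TF}
[T_F]=6[S^\vee]-[S^\vee\otimes S]-[\Sym^3S^\vee].
\end{equation}
The bundle $S^\vee\otimes S$ is self-dual, and so is $T_F$ thanks to $\sigma$. Both therefore have $\ch_3=0$. If $\alpha,\beta$ are the Chern roots of $S^\vee$, then \eqref{eq:TF} gives
\begin{align*}
0&=6(\alpha^3+\beta^3)-(3\alpha)^3-(2\alpha+\beta)^3-(\alpha+2\beta)^3-(3\beta)^3\\
&=-30(\alpha^3+\beta^3)-18\alpha\beta(\alpha+\beta)=6(12gc-5g^3).
\end{align*}
Next, $h^5=0$ on $P$ because $\dim X=4$. So \eqref{eq:push} gives $c^2=3g^2c-g^4=\frac14g^4$.

The six classes thus span $R^*(F)$. Their intersection matrix is invertible, because $\deg g^4>0$ and the block of $g^2,c$ is
\[
\deg g^4\cdot\begin{pmatrix}1&5/12\\5/12&1/4\end{pmatrix}.\qedhere
\]
\end{proof}

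\begin{lemma}\label{lem:orbit}
Let $O$ be a $\GL(V)$-orbit in $G$ (resp.\ in $G\times G$), and let $\rY_O$ be its scheme-theoretic preimage in $\rF$ (resp.\ in $\rF\times_B\rF$). Then $\rY_O$ is open in a vector bundle over $O$, and the pull-back $\CH^*(O)\to\CH^*(\rY_O)$ is surjective.
\end{lemma}

\begin{proof}
Restricting cubic forms to the line (resp.\ to the two lines) is a map of vector bundles on $O$, of constant rank by homogeneity. Its kernel is a vector bundle, in which $\rY_O$ is defined by the open condition $f\in B$. Surjectivity follows from \cite[Propositions 1.8 and 1.9]{Fu}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:F}]
Lemma \ref{lem:orbit} with $O=G$ gives $\GD^*(F)=R^*(F)$. We conclude by Lemma \ref{lem:RF} and \S\ref{ss:param}.
\end{proof}

\section{Tautological relations on the square}\label{sec:rel}

Set
\begin{equation}\label{eq:I}
\Gamma:=(q\times q)^*[\Delta_X]\in\CH^4(P\times P),\qquad I:=(p\times p)_*\Gamma\in\CH^2(F\times F).
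\end{equation}
The class $I$ is the usual correspondence of pairs of intersecting lines. Let $D\subset\CH^*(F\times F)$ be the subring generated by $g_1,g_2,c_1,c_2$, that is, the image of $R^*(F)\otimes R^*(F)$. We write $z\equiv z'$ if $z-z'\in D$. Such congruences may be multiplied by elements of $D$.

\begin{lemma}\label{lem:I}
For every polynomial $u$ with rational coefficients,
\[
(p\times p)_*\big(u(g_1,g_2,h_1,h_2)\,\Gamma\big)\equiv u(g_1,g_2,0,0)\,I.
\]
In particular, $c_iI\equiv0$ and $g_i^3I\equiv0$ for $i=1,2$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:diag} for $X\subset\PP^5$ reads $3\Delta_{X*}(h)=\sum_{a+b=5}h_1^ah_2^b$. Hence $h_1\Gamma=h_2\Gamma$ is a polynomial in $h_1,h_2$. By \eqref{eq:push}, $(p\times p)_*$ sends every polynomial in $g_1,g_2,h_1,h_2$ into $D$. So the monomials of $u$ involving $h_1$ or $h_2$ contribute elements of $D$, and the projection formula takes care of the others.

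Taking $u=h_i(g_i-h_i)$ and using \eqref{eq:c}, we get $c_iI\equiv0$. Then $5g_i^3I=12g_ic_iI\equiv0$ by Lemma \ref{lem:RF}.
\end{proof}

We now apply Lemma \ref{lem:diag} a second time, to the embedding of $P$ in $\PP(T_X)$.

\begin{prop}\label{prop:key}
We have $6\Delta_*(g)+g_1g_2(g_1+g_2)I\equiv0$ and $\Delta_*(c)\equiv0$.
\end{prop}

\begin{proof}
Let $Z:=\PP(T_X)\subset\Phi$ be the variety of pairs $(x,l)$ such that $x\in X$ and $l$ is tangent to $X$ at $x$. It is a $\PP^3$-bundle over $X$, hence smooth of dimension $7$, and it contains the smooth fivefold $P$. Let $j\colon P\hookrightarrow Z$ be the inclusion. We compute $(j\times j)^*[\Delta_Z]$ in two ways.

\smallskip
\emph{Using the normal bundle.} The equation $f$ of $X$ gives a section of $\Sym^3S^\vee$ on $\Phi$, whose zero scheme is $P$. For $(x,l)\in Z$, the form $f|_l$ vanishes at least twice at $x$. On $Z$, the section therefore takes values in the rank $2$ subbundle
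\[
N:=K^{\otimes2}\otimes S^\vee\subset\Sym^3S^\vee .
\]
As $P$ has codimension $2$ in $Z$, its normal bundle is $N|_P$. The Chern roots of $N$ are $3(g-h)$ and $2g-h$, so Lemma \ref{lem:diag} gives
\[
(j\times j)^*[\Delta_Z]=\Delta_{P*}(\nu),\qquad \nu:=3(g-h)(2g-h).
\]
By \eqref{eq:c}, $\nu=6g^2-3c-6gh$ and $h\nu=6gc-3ch$. Hence
\begin{equation}\label{eq:nu}
p_*(\nu)=-6g,\qquad p_*(h\nu)=-3c.
\end{equation}

\emph{Using the projective bundle.} Let $L\subset T_X$ be the tautological line bundle on $Z$, so that $c_1(L)=-\zeta$. In $Z\times_XZ$, the diagonal has codimension $3$ and is the zero scheme of the natural map $L_1\to T_X/L_2$. Its class there is
\[
\theta:=c_3\big(L_1^\vee\otimes (T_X/L_2)\big)=\sum_{a+b+k=3}\zeta_1^a\,\zeta_2^b\,c_k(T_X).
\]
Each $c_k(T_X)$ is a multiple of $h^k$. By \eqref{eq:zeta}, we may thus regard $\theta$ as a polynomial in $g_1,g_2,h_1,h_2$, with
\[
\theta(g_1,g_2,0,0)=g_1^3+g_1^2g_2+g_1g_2^2+g_2^3.
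\]
The class of $Z\times_XZ$ in $Z\times Z$ is the flat pull-back of $[\Delta_X]$, so it restricts to $\Gamma$ on $P\times P$. Since $[\Delta_Z]=\theta\cdot[Z\times_XZ]$, we find $(j\times j)^*[\Delta_Z]=\theta\,\Gamma$.

\smallskip
Comparing the two results,
\begin{equation}\label{eq:main}
\Delta_{P*}(\nu)=\theta\,\Gamma\quad\text{in }\CH^7(P\times P).
\end{equation}
Apply $(p\times p)_*$ to \eqref{eq:main} and to its product with $h_1$. By \eqref{eq:nu} and Lemma \ref{lem:I},
\[
-6\Delta_*(g)\equiv(g_1^3+g_1^2g_2+g_1g_2^2+g_2^3)I\equiv g_1g_2(g_1+g_2)I,
\qquad -3\Delta_*(c)\equiv0.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:A}
The graded vector space
\[
A:=D+\sum_{0\le a,b\le2}\Q\,g_1^ag_2^bI+\Q\,\Delta\ \subset\ R^*(F\times F)
\]
contains $D\cdot I$ and $\Delta_*R^*(F)$.
\end{cor}

\begin{proof}
It contains $D\cdot I$ by Lemma \ref{lem:I}. A monomial of positive degree in $g,c$ has the form $rg$ or $rc$ with $r\in R^*(F)$. Its image under $\Delta_*$ is $r_1\Delta_*(g)$ or $r_1\Delta_*(c)$, which lies in $D+D\cdot I$ by Proposition \ref{prop:key}.
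\end{proof}

\section{The relative square}

It remains to see that $A$ contains all generically defined classes and that it injects into the group of cycles modulo numerical equivalence.

\subsection{Generically defined classes}

\begin{prop}\label{prop:span}
We have $\GD^*(F\times F)\subset A$.
\end{prop}

\begin{proof}
The group $\GL(V)$ has three orbits in $G\times G$: the pairs of disjoint lines $O_0$, the pairs of distinct intersecting lines $O_1$, and the diagonal $O_2$. Let $\rY_0,\rY_1,\rY_2$ be their preimages in $\rY:=\rF\times_B\rF$. Recording the point of intersection identifies $O_1$ with the complement of the diagonal in $\Phi\times_{\PP^5}\Phi$, which is a $\PP^4\times\PP^4$-bundle over $\PP^5$. By Lemma \ref{lem:orbit} and \eqref{eq:zeta},
\begin{itemize}
\item the ring $\CH^*(\rY_0)$ is generated by $g_1,g_2,c_1,c_2$;
\item the ring $\CH^*(\rY_1)$ is generated by $g_1,g_2,h$;
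\item the ring $\CH^*(\rY_2)=\CH^*(\rF)$ is generated by $g,c$.
\end{itemize}

Let $\rP\subset B\times\Phi$ be the universal line over $\rF$, with projections still denoted by $p\colon\rP\to\rF$ and $q\colon\rP\to\rX$. Put
\[
\Gamma_B:=(q\times q)^*[\Delta_{\rX/B}]\in\CH^4(\rP\times_B\rP).
\]
Let $\rW$ be the part of the scheme $\rP\times_\rX\rP=(q\times q)^{-1}(\Delta_{\rX/B})$ lying over $\rY\setminus\rY_2$. By the above description of $O_1$, the map $p\times p$ identifies $\rW$ with $\rY_1$. Two distinct intersecting lines impose $7$ conditions on cubics, so by Lemma \ref{lem:orbit} the scheme $\rW$ is smooth of dimension $13+56-7=62$. It thus has the expected codimension $4$ in $\rP\times_B\rP$, which has dimension $66$. Hence $\Gamma_B$ restricts to $[\rW]$ over $\rY\setminus\rY_2$. It follows that every class on $\rY\setminus\rY_2$ pushed forward from $\rY_1$ is the restriction of $(p\times p)_*(u(g_1,g_2,h_1)\,\Gamma_B)$ for some polynomial $u$.

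Now apply the localization sequence, first to $\rY_1\subset\rY\setminus\rY_2$ and then to $\rY_2\subset\rY$. Every class on $\rY$ takes the form
\[
t(g_1,g_2,c_1,c_2)+(p\times p)_*\big(u(g_1,g_2,h_1)\,\Gamma_B\big)+\Delta_{\rF/B\,*}\big(v(g,c)\big)
\]
for some polynomials $t,u,v$. The varieties occurring in this expression are smooth and projective over $B$. Restriction to a fiber therefore commutes with all the operations in it \cite[Theorems 6.2 and 6.5]{Fu}, and yields
\[
t+(p\times p)_*(u\,\Gamma)+\Delta_*(v).
\]
This class lies in $A$ by Lemma \ref{lem:I} and Corollary \ref{cor:A}.
\end{proof}

\subsection{Numerical equivalence}

\begin{prop}\label{prop:num}
A numerically trivial element of $A$ is zero.
\end{prop}

\begin{proof}
We first record how $A$ acts on the classes $g^k\sigma$ and $\sigma^2$; note that $\sigma^2\ne0$ in $H^{4,0}(F)$. Elements of $D$ kill every class of Hodge type $(r,s)$ with $r\ne s$. Moreover,
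\[
(g_1^ag_2^bI)_*\alpha=g^b\,I_*(g^a\alpha),
\]
and $I_*$ shifts Hodge types by $(-2,-2)$. As $H^{r,s}(F)=0$ when $r>4$ or $s<0$, we get
\begin{equation}\label{eq:types}
I_*(g^k\sigma^2)=0\ \text{ for all }k,\qquad I_*(g^k\sigma)=0\ \text{ for }k\ne2.
\end{equation}
Letting the first relation of Proposition \ref{prop:key} act on $\sigma$ now gives $6g\sigma+g\,I_*(g^2\sigma)=0$. Multiplication by $g$ is injective on $H^2(F,\C)$ by the hard Lefschetz theorem, so
\begin{equation}\label{eq:six}
I_*(g^2\sigma)=-6\sigma.
\end{equation}

Let
\[
z=d+\sum_{0\le a,b\le2}\lambda_{ab}\,g_1^ag_2^bI+\mu\Delta,\qquad d\in D,
\]
be numerically trivial. We may assume that all its non-zero terms have the same codimension $m$.

If $\mu\neq0$, then $m=4$, and $z_*\sigma^2=\mu\sigma^2$ by \eqref{eq:types}. This contradicts Lemma \ref{lem:nilp}, so $\mu=0$.

If $\lambda_{ab}\ne0$ for some $(a,b)$, then $m=a+b+2$, and
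\[
w:=I\circ\big(g_1^{2-a}g_2^{2-b}\,z\big)
\]
is a numerically trivial element of $\CH^4(F\times F)$. By \eqref{eq:types} and \eqref{eq:six}, we have $z_*(g^{2-a}\sigma)=-6\lambda_{ab}\,g^b\sigma$, whence $w_*\sigma=36\lambda_{ab}\,\sigma$. This again contradicts Lemma \ref{lem:nilp}.

Thus $z=d$ comes from $R^*(F)\otimes R^*(F)$. The intersection pairing of $F\times F$ induces on this space the tensor square of the pairing on $R^*(F)$, which is non-degenerate by Lemma \ref{lem:RF}. Therefore $z=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:FF}]
By \S\ref{ss:param} and Proposition \ref{prop:span},
\[
A\subset R^*(F\times F)\subset\im\big(\CH^*(\rF_\rC\times_\rC\rF_\rC)\to\CH^*(F\times F)\big)\subset\GD^*(F\times F)\subset A .
\]
All these spaces are therefore equal, and Proposition \ref{prop:num} completes the proof.
\end{proof}

\begin{rmk}
The proof exhibits a basis of $R^*(F\times F)$. It consists of the $36$ exterior products of the basis vectors of Lemma \ref{lem:RF}, the nine classes $g_1^ag_2^bI$ with $0\le a,b\le2$, and $\Delta$. The graded pieces thus have dimensions $1,2,6,8,12,8,6,2,1$, in agreement with the count of Hodge classes in \cite[\S6]{FLV}. Since $A$ turns out to be a ring, $I^2$ and $\Delta\cdot I$ are combinations of these basis vectors. The existence of such expressions, made explicit in \cite{Vo} and \cite{SV}, is here a consequence of the argument.
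\end{rmk}

\end{document}
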